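\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\stack[2]{\genfrac{}{}{0pt}{}{#1}{#2}}
\def\im{\mathrm{i}}
\def\e{\mathrm{e}}
\def\id{\,\mathrm{d}}
\def\bigO{\mathcal{O}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Hyperasymptotics for difference equations: A short proof]{Hyperasymptotic expansions for difference equations\\ with polynomial coefficients:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inverse factorial series solutions of linear difference equations of rank one with polynomial coefficients have hyperasymptotic expansions of every level. Nemes obtained this theorem by adapting Olde Daalhuis's estimates for multiple integrals in the Borel plane. We give a short, self-contained proof. A single Cauchy--Heine formula, written on slightly rotated rays, is substituted into itself, and the remainder is bounded by a product of gamma integrals. All levels are treated at once, and collinear characteristic roots need no separate argument. The general remainder estimate at level $\ell$ is improved by a factor of $(\Re z)^{(\ell+1)/2}$. We also correct the rule for optimal truncation and deduce that the expansions determine the solutions uniquely.
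\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the difference equation
\begin{equation}\label{diffeq}
\sum_{k=0}^{n} f_k(z)w(z+k)=0,\qquad n\ge 2,
\end{equation}
in which the $f_k$ are polynomials with $\deg f_k\le n-k$, $\deg f_0=n$ and $f_n=1$. Let $f_{0,k}$ be the coefficient of $z^{n-k}$ in $f_k(z)$. We suppose that the zeros $\lambda_1,\ldots,\lambda_n$ of the characteristic polynomial
\begin{equation}\label{charpol}
g_n(t)=\sum_{k=0}^n f_{0,k}t^{n-k}
\end{equation}
are distinct. To each of them belongs a formal solution
\begin{equation}\label{formal}
\lambda_j^{-z}\sum_{s=0}^\infty a_{s,j}\Gamma(z+\mu_j-s),\qquad a_{0,j}\ne0.
\end{equation}
As in \cite{Nemes}, no $\mu_j$ is allowed to be an integer, which can be arranged by translating $z$.

Hyperasymptotics, which originates with Berry and Howls \cite{BH90,BH91}, repeatedly re-expands the remainder of a divergent series. For second-order difference equations, Olde Daalhuis \cite{OD04} carried out the first re-expansion of \eqref{formal}. Nemes \cite[Theorem 3.1]{Nemes} obtained expansions of every level for \eqref{diffeq}, with remainder estimates. He writes a solution as the Mellin transform of a Laplace integral and applies to the latter the method of Olde Daalhuis \cite{OD98}. There the remainders are nested Cauchy integrals in the Borel plane, whose contours must be led past one another when singularities are collinear. The estimates are adapted from \cite{OD98} at levels zero, one and two, extended to small values of the Laplace variable with the help of a second differential equation, and then integrated. The general level is left to an induction.

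We keep the Mellin representation but estimate no multiple integral in the Borel plane. Our proof rests on an exact remainder formula of a well-known type. Such formulae were used by Boyd \cite{Boyd}, iterated for saddle-point integrals in \cite{BH91}, and derived for differential equations by the Cauchy--Heine method by Olde Daalhuis and Olver \cite{OO95} and by Murphy and Wood \cite{MW}. The version closest to ours is stated by Howls, King, Nemes and Olde Daalhuis \cite[Eq.~(2.5)]{HKNO}. A related formula gives the level-zero error bounds in \cite[\S5]{Nemes}, under extra conditions on the $\lambda_j$ and $\mu_j$. Rotating a path of integration is likewise a familiar way to bound a remainder on a Stokes line (see, for example, \cite{NemesBessel}).

The simplification comes from rotating \emph{before} iterating. At the $q$th step we turn all the rays through the angle $q/\sqrt{\Re z}$. The Cauchy kernels then have no poles on the paths, whatever the positions of the $\lambda_j$, while the gamma integrals change only by bounded factors. The remainder estimate follows by taking absolute values.

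The resulting Theorem \ref{main} contains \cite[Theorem 3.1]{Nemes} and its refinement for non-collinear roots. Two branch conventions that are implicit in the derivation in \cite{Nemes} have to be made explicit; see the remarks after Proposition \ref{borel} and after \eqref{rays}. We also obtain the optimised estimates of \cite[Theorem 3.2]{Nemes}, but with different truncation indices, because those estimates can fail for the indices prescribed there.

Section \ref{sec2} establishes the exact remainder formula. Section \ref{sec3} derives the expansions, their optimal truncation and the uniqueness statement. Section \ref{sec4}, which is not needed for the proofs, gives an example that accounts for our truncation rule and our convention for the connection coefficients. Section \ref{sec5} contains some closing comments.

\section{The Borel transforms and an exact remainder formula}\label{sec2}

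We largely follow the notation of \cite{Nemes}. Write $x=\Re z$, $\lambda_{k,j}=\lambda_k-\lambda_j$ and $\mu_{k,j}=\mu_k-\mu_j$. Fix a value of each $\arg\lambda_j$ and put
\[
c_{s,j}=a_{s,j}\lambda_j^{\mu_j-s}.
\]
A real number $\phi$ is \emph{admissible} if it is not a phase of any $\lambda_{k,j}$ with $k\neq j$. We then denote by $\mathcal I_\phi=(\phi^-,\phi^+)$ the largest interval of admissible numbers containing $\phi$. Its length is at most $\pi$. Fix $\varepsilon\in(0,\frac\pi4)$ smaller than the length of every such interval. Fix also an admissible $\eta$, and choose
\[
\arg\lambda_{k,j}=\theta_{j,k}\in(\eta-2\pi,\eta).
\]
For admissible $\phi$, the loop $\gamma_j(\phi)$ comes from infinity along $\arg(t-\lambda_j)=\phi-2\pi$, follows a small circle about $\lambda_j$ in the positive sense, and leaves along $\arg(t-\lambda_j)=\phi$. An upper limit $[\phi]$ in an integral stands for $\infty\e^{\im\phi}$.

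We state three propositions and then prove them in turn. The first collects what we need about the Borel transforms
\begin{equation}\label{ydef}
y_j(t)=\sum_{s=0}^\infty a_{s,j}\Gamma(\mu_j-s)\Big(1-\frac t{\lambda_j}\Big)^{s-\mu_j},\qquad
\arg\Big(1-\frac t{\lambda_j}\Big)=\arg(t-\lambda_j)+\pi-\arg\lambda_j .
\end{equation}

\begin{proposition}\label{borel}
The series \eqref{ydef} converges near $\lambda_j$ and continues analytically along every path avoiding $\lambda_1,\ldots,\lambda_n$. There is an $A>0$ such that each branch and its first $n$ derivatives are $\bigO(|t|^A)$ as $t\to\infty$ with $\arg t$ bounded.

For $k\ne j$, continue $y_j$ towards $\lambda_k$ along the segment $\arg(t-\lambda_j)=\theta_{j,k}$, passing to the left of any root lying on it. Take the branch of $y_k$ with $\arg(t-\lambda_k)=\theta_{j,k}-\pi$ on arrival. Then there is a constant $K_{k,j}$ such that
\begin{equation}\label{connection}
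y_j(t)-K_{k,j}\frac{2\pi\im}{\e^{2\pi\im\mu_j}-1}\,y_k(t)\quad\text{is analytic at }\lambda_k .
\end{equation}
\end{proposition}

\begin{remark}
These are the branches on the contours to which the connection relation is applied in \cite[\S3.1]{Nemes}. The relation is first stated there in a plane with parallel cuts in the direction $\eta$. Continuation within that plane can give different constants, and Section \ref{sec4} shows that the expansion theorem can fail with those.
\end{remark}

For admissible $\phi$, define the normalised Laplace transform
\begin{equation}\label{Tdef}
T_j(v,\phi)=-\frac{\e^{\lambda_jv}v^{1-\mu_j}}{2\pi\im}\int_{\gamma_j(\phi)}\e^{-vt}y_j(t)\id t,\qquad |\arg v+\phi|<\tfrac\pi2 .
\end{equation}
Rotating the loop within $\mathcal I_\phi$ continues this function analytically in $v$. We keep the same symbol for the continuation, which depends on $\phi$ only through $\mathcal I_\phi$.

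\begin{proposition}\label{laplace}
There is an integer $N_*\ge1$ such that, for every $N\ge N_*$,
\begin{equation}\label{watson}
\bigg|T_j(v,\phi)-\sum_{s=0}^{N-1}\frac{c_{s,j}}{v^s}\bigg|\le\frac{C_N}{|v|^N}
\qquad\big(0<|v|<\infty,\ \ \phi^--\tfrac\pi4\le-\arg v\le\phi^++\tfrac\pi4\big).
\end{equation}
If $\eta^-\le\arg\lambda_j\le\eta^+$, then for large $x$ the function
\begin{equation}\label{wdef}
w_j(z,\eta)=-\frac{\Gamma(z+1)}{2\pi\im}\int_{\gamma_j(\eta)}t^{-z-1}y_j(t)\id t,
\end{equation}
where $\arg t$ is close to $\arg\lambda_j$ near $\lambda_j$, solves \eqref{diffeq} and satisfies
\begin{equation}\label{mellin}
w_j(z,\eta)=\int_0^{[-\arg\lambda_j]}\e^{-\lambda_jv}v^{z+\mu_j-1}T_j(v,\eta)\id v .
\end{equation}
\end{proposition}

The functions \eqref{wdef} are the solutions studied in \cite{Nemes}. The next proposition is the remainder formula, with a free angle of rotation $\delta$.

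\begin{proposition}\label{heine}
Let $\phi$ be admissible, $|\delta|\le\frac\pi4$ and $-\arg v-\delta\in\mathcal I_\phi$. For every integer $N$ exceeding a bound that depends only on \eqref{diffeq},
\begin{equation}\label{exact}
T_j(v,\phi)=\sum_{s=0}^{N-1}\frac{c_{s,j}}{v^s}
+\sum_{k\ne j}K_{k,j}\int_0^{[-\theta_{j,k}-\delta]}\Big(\frac\tau v\Big)^{N-1}
\frac{\e^{-\lambda_{k,j}\tau}\tau^{\mu_{k,j}}}{v-\tau}\,T_k(\tau,\theta_{j,k}-\varepsilon)\id\tau .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{borel}]
Let $\partial=\mathrm d/\mathrm dt$, $\vartheta=t\partial$ and
\begin{equation}\label{Ldef}
L=\sum_{k=0}^nf_k(\vartheta)\partial^k=\sum_{m=0}^ng_m(t)\partial^m .
\end{equation}
Since $\vartheta(\vartheta-1)\cdots(\vartheta-p+1)=t^p\partial^p$, each $g_m$ is a polynomial of degree at most $m$, and $g_n$ is \eqref{charpol}. The functions $e_\nu(t)=\Gamma(\nu)(1-t/\lambda_j)^{-\nu}$ satisfy
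\[
\partial e_\nu=\lambda_j^{-1}e_{\nu+1},\qquad \vartheta e_\nu=e_{\nu+1}-\nu e_\nu .
\]
The shift $z\mapsto z+1$ and multiplication by $z$ act on $\lambda_j^{-z}\Gamma(z+\nu)$ by the same two rules. As \eqref{formal} solves \eqref{diffeq} formally, \eqref{ydef} solves $Ly=0$ formally.

The zeros of $g_n$ are simple, so they are regular singular points of $L$, and there are no other finite singular points. At a regular singular point $\lambda$, every formal solution of the form $(t-\lambda)^\rho$ times a power series converges \cite[Ch.~4]{CL}. This gives the convergence and the continuation. The vector $Y=(y,ty',\ldots,t^{n-1}y^{(n-1)})$ satisfies $tY'=B(t)Y$ with a matrix $B$ that is bounded at infinity, so Gronwall's inequality gives the polynomial growth.

With $\xi=t-\lambda_k$ we have
\[
L\xi^\rho=g_n'(\lambda_k)\,\rho(\rho-1)\cdots(\rho-n+2)(\rho+\mu_k)\,\xi^{\rho-n+1}+\text{higher powers},
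\]
where the last linear factor is identified from $Ly_k=0$. Since $\mu_k\notin\mathbb Z$, the first $n-1$ coefficients of a power series solution are free and determine the rest. Thus there are $n-1$ independent solutions analytic at $\lambda_k$. Together with $y_k$ they form a basis, which proves \eqref{connection}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{laplace}]
By Hankel's integral for $1/\Gamma$, the $s$th term of \eqref{ydef} contributes exactly $c_{s,j}v^{-s}$ to \eqref{Tdef}. Choose $N_*\ge A+\max_k|\mu_k|$. For $N\ge N_*$, the difference between $y_j$ and its first $N$ terms is $\bigO(|t-\lambda_j|^{N-\Re\mu_j})$, both near $\lambda_j$ and along the whole of the two rays. In the integral of this difference we may therefore shrink the circle to a point. For $|\arg v+\phi|\le\frac\pi3$, the left-hand side of \eqref{watson} is then at most a constant times
\[
|v|^{1-\Re\mu_j}\int_0^\infty\e^{-|v|\rho/2}\rho^{N-\Re\mu_j}\id\rho=\mathrm{const}\cdot|v|^{-N}.
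\]
Finitely many directions in $\mathcal I_\phi$ cover the sector in \eqref{watson}.

Integration by parts shows that, for large $x$, the transform in \eqref{wdef} turns $\partial$ into the shift and $\vartheta$ into multiplication by $z$. Hence $Ly_j=0$ implies \eqref{diffeq}. Every $\phi\in\mathcal I_\eta$ satisfies $|\phi-\arg\lambda_j|<\pi$, so the loop can be rotated, without meeting the origin, to a direction $\phi\in\mathcal I_\eta$ with $|\phi-\arg\lambda_j|<\frac\pi2$. Now insert
\[
\Gamma(z+1)t^{-z-1}=\int_0^{[-\arg\lambda_j]}\e^{-vt}v^z\id v .
\]
On these contours $\Re(vt)\ge c|vt|$ for some $c>0$. The double integral thus converges absolutely for $x>A$, and Fubini's theorem gives \eqref{mellin}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{heine}]
We first show that, for non-admissible $\theta\in(\eta-2\pi,\eta)$ and $|\arg\tau+\theta|\le\frac\pi4$,
\begin{equation}\label{jump}
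T_j(\tau,\theta+\varepsilon)-T_j(\tau,\theta-\varepsilon)
=2\pi\im\sum_{k:\,\theta_{j,k}=\theta}K_{k,j}\e^{-\lambda_{k,j}\tau}\tau^{\mu_{k,j}}T_k(\tau,\theta-\varepsilon).
\end{equation}
This is the classical link between connection coefficients and Stokes multipliers (cf.~\cite{BJL}). Let $V$ be the positively oriented boundary of the wedge $|\arg(t-\lambda_j)-\theta|<\varepsilon$, with a small disc about $\lambda_j$ removed. Then $\gamma_j(\theta-\varepsilon)-\gamma_j(\theta+\varepsilon)$ is $V$ minus a copy of $V$ on which $\arg(t-\lambda_j)$ is lower by $2\pi$. On that copy $y_j$ is multiplied by $\e^{2\pi\im\mu_j}$.

The roots in the wedge are the $\lambda_k$ with $\theta_{j,k}=\theta$. Slit the wedge from each of them in the direction $\theta-\varepsilon$. The slits are disjoint and do not meet the paths of continuation in Proposition \ref{borel}. Since $\e^{-\tau t}$ decays exponentially in the wedge, we may contract $V$ to the loops $\gamma_k(\theta-\varepsilon)$ around the slits. The analytic function in \eqref{connection} contributes nothing to such a loop, so
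\[
(1-\e^{2\pi\im\mu_j})\int_V\e^{-\tau t}y_j(t)\id t
=-2\pi\im\sum_{k:\,\theta_{j,k}=\theta}K_{k,j}\int_{\gamma_k(\theta-\varepsilon)}\e^{-\tau t}y_k(t)\id t .
\]
By \eqref{Tdef}, this is \eqref{jump}.

The rays $\arg\tau=-\theta-\delta$, with $\theta$ as above, divide the plane into sectors. Define
\[
G(\tau)=\tau^{N-1}\bigg(T_j(\tau,\psi)-\sum_{s=0}^{N-1}\frac{c_{s,j}}{\tau^s}\bigg)\qquad\text{when }-\arg\tau-\delta\in\mathcal I_\psi .
\]
This does not depend on the choice of $\arg\tau$, because $T_j(\tau\e^{-2\pi\im},\psi+2\pi)=T_j(\tau,\psi)$ by \eqref{ydef} and \eqref{Tdef}. Applying \eqref{watson} with $N$ and with $N-1$ shows that $G$ is $\bigO(1/|\tau|)$ at infinity and bounded at the origin. Adding Cauchy's formulae for all the sectors, we get
\[
G(v)=\frac1{2\pi\im}\sum_\theta\int_0^{[-\theta-\delta]}
\tau^{N-1}\,\frac{T_j(\tau,\theta-\varepsilon)-T_j(\tau,\theta+\varepsilon)}{\tau-v}\id\tau .
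\]
Substitution of \eqref{jump} gives \eqref{exact}. By \eqref{watson}, the individual integrals converge absolutely once $N>N_*+\max_{k}|\mu_{k,j}|$.
\end{proof}

\section{Hyperasymptotic expansions}\label{sec3}

Fix a level $\ell\ge0$ and an index $j$ with $\eta^-\le\arg\lambda_j\le\eta^+$. A \emph{path} with $r$ edges is a sequence $P=(j_0,\ldots,j_r)$ such that $j_0=j$, consecutive entries differ, and
\[
K_P=K_{j_1,j_0}K_{j_2,j_1}\cdots K_{j_r,j_{r-1}}\ne0,
\]
with $K_P=1$ if $r=0$. Let $\mathcal W_r$ be the set of these paths. Along $P$ we write $\sigma_0=\lambda_j$ and $\sigma_q=\lambda_{j_q,j_{q-1}}$, with the phases fixed in Section \ref{sec2}. Let $b(P)$ be the number of $q\in\{1,\ldots,r\}$ for which $\sigma_q/\sigma_{q-1}$ is not a positive real number. Thus $b(P)$ counts the bends of the polygonal line $0,\lambda_{j_0},\ldots,\lambda_{j_r}$.

To each path $P$ with at most $\ell$ edges we assign an integer
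\begin{equation}\label{trunc}
N_P=\beta_Px+\bigO(1),\qquad 0<\beta_P<1,
\end{equation}
where the constant $\beta_P$ decreases strictly whenever an edge is appended. Along a given path, $N_q$ and $\beta_q$ denote the values assigned to $(j_0,\ldots,j_q)$. The setting of \cite{Nemes} is the case in which they depend only on $q$ and $j_q$.

After the substitutions $t_q=\e^{\pi\im}v_q$, the hyperterminants of \cite[Eq.~(3.3)]{Nemes} read
\begin{equation}\label{Hdef}
\begin{split}
H^{(r+1)}\!\left(z;\stack{M_0,\ldots,M_r}{\sigma_0,\ldots,\sigma_r}\right)
={}&\frac{\sigma_0^z\,(\sigma_0+\cdots+\sigma_r)^{1-r+M_0+\cdots+M_r}}{\Gamma(z+M_0+1)}\\
&\times\int\!\cdots\!\int\e^{-\sigma_0v_0}v_0^{z+M_0}\prod_{q=1}^r\frac{\e^{-\sigma_qv_q}v_q^{M_q-1}}{v_{q-1}-v_q}\id v_r\cdots\mathrm dv_0 .
\end{split}
\end{equation}
Here $\sigma_0+\cdots+\sigma_r=\lambda_{j_r}$ has its fixed phase, and $v_q$ runs from $0$ to infinity with $\arg v_q=-\arg\sigma_q$. If consecutive rays coincide, one replaces each $\sigma_q$ by $\sigma_q\e^{-\im(r-q)\kappa}$ and lets $\kappa\to0^+$. We need only the case $\Re(z+M_0)>0$ and $\Re M_q>1$ for $q\ge1$.

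We shall integrate instead along the rays
\begin{equation}\label{rays}
\arg v_q=-\arg\sigma_q-\delta_q,\qquad \delta_q=q\delta,
\end{equation}
with a small $\delta>0$. This does not change the value. Indeed, for small $\kappa>0$ Cauchy's theorem lets us turn the rays to these positions, since consecutive rays need never cross. We may then put $\kappa=0$ by dominated convergence. Both steps are justified by the elementary inequality
\begin{equation}\label{kernel}
|v-v'|\ge|v|\,\big|\sin\tfrac12(\arg v-\arg v')\big| .
\end{equation}

\begin{remark}
If $\arg\lambda_j=\eta^-$, we take $\delta_1=-\delta$, both in \eqref{Hdef} and below. At either end of $\mathcal I_\eta$, the first kernel is then understood as a limit from within $\mathcal I_\eta$. The side matters: by \eqref{mellin} and \eqref{jump}, the two intervals adjacent to $\arg\lambda_j$ in general give different solutions.
\end{remark}

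\subsection{Re-expansion}
For $P\in\mathcal W_r$ with $r\le\ell+1$, put
\[
\Omega_P=\e^{-\sigma_0v_0}v_0^{z+\mu_j-1}\prod_{q=1}^r\Big(\frac{v_q}{v_{q-1}}\Big)^{N_{q-1}-1}
\frac{\e^{-\sigma_qv_q}v_q^{\mu_{j_q,j_{q-1}}}}{v_{q-1}-v_q},
\qquad I_P[f]=\int\Omega_P\,f(v_r),
\]
the integral being taken with respect to $v_0,\ldots,v_r$ over the rays \eqref{rays}. Let $T_P(v)=T_j(v,\eta)$ if $r=0$, and $T_P(v)=T_{j_r}(v,\arg\sigma_r-\varepsilon)$ otherwise. By \eqref{watson},
\begin{equation}\label{Tbound}
|T_P(v_r)|\le C\big(1+|v_r|^{-N_*}\big).
\end{equation}
Here and below, $C$ is independent of $z$, of the truncation indices and of the small angle $\delta$.

A single estimate controls all our integrals. Apply \eqref{kernel} with $v=v_{q-1}$ and $v'=v_q$. The modulus of the sine is bounded away from zero at a bend, and is at least $\delta/\pi$ otherwise. Moreover, $|v_0^z|=|\lambda_j^{-z}||\lambda_j|^x|v_0|^x$, because the ray of $v_0$ has not been rotated. The variables now separate, and
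\begin{equation}\label{product}
\int\big|\Omega_P\,v_r^{-s}\big|\le C\,|\lambda_j^{-z}||\lambda_j|^x\,\delta^{\,b(P)-r}
\prod_{q=0}^r\frac{\Gamma(m_q)}{(|\sigma_q|\cos\delta_q)^{m_q}},
\end{equation}
where the integration is with respect to arc length, and
\[
m_0=x+\Re\mu_j-N_0,\qquad m_q=N_{q-1}-N_q+\Re\mu_{j_q,j_{q-1}}\quad(1\le q\le r),
\]
with $N_r$ replaced by $s$. We use this for $0\le s\le N_*$ and, if $r\le\ell$, for $0\le s<N_P$. In these cases all the $m_q$ are positive for large $x$, by \eqref{trunc}. Hence all the integrals below converge absolutely.

Let $r\le\ell$. We apply \eqref{exact} to $T_P(v_r)$, with $N=N_P$ and with the angle $\delta_{r+1}$. Its hypothesis holds for small $\delta$. For $r=0$ it reads $\arg\lambda_j-\delta_1\in\mathcal I_\eta$. For $r\ge1$ it reads $\arg\sigma_r+\delta_r-\delta_{r+1}\in\mathcal I_{\arg\sigma_r-\varepsilon}$, which is true because $\delta_{r+1}>\delta_r$. The result is
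\[
I_P[T_P]=\sum_{s=0}^{N_P-1}c_{s,j_r}I_P[v^{-s}]+\sum_{k}K_{k,j_r}I_{(P,k)}[T_{(P,k)}],
\]
where $(P,k)$ runs over the extensions of $P$ by one edge. Since $w_j(z,\eta)=I_{(j)}[T_{(j)}]$ by \eqref{mellin}, using this identity for $r=0,\ldots,\ell$ gives
\begin{equation}\label{tree}
w_j(z,\eta)=\sum_{r=0}^\ell\sum_{P\in\mathcal W_r}K_P\sum_{s=0}^{N_P-1}c_{s,j_r}I_P[v^{-s}]+R_j^{(\ell)},
\qquad R_j^{(\ell)}=\sum_{P\in\mathcal W_{\ell+1}}K_PI_P[T_P].
\end{equation}

The terms with $r=0$ are $\lambda_j^{-z}a_{s,j}\Gamma(z+\mu_j-s)$. For $r\ge1$, collecting the powers of each $v_q$ shows that $I_P[v^{-s}]$ is the integral in \eqref{Hdef} with
\begin{equation}\label{Mdef}
\begin{gathered}
M_0=\mu_j-N_0,\qquad M_r=N_{r-1}-s+\mu_{j_r,j_{r-1}},\\
M_q=N_{q-1}-N_q+\mu_{j_q,j_{q-1}}+1\quad(0<q<r).
\end{gathered}
\end{equation}
Since $1-r+M_0+\cdots+M_r=\mu_{j_r}-s$, it follows that
\begin{equation}\label{identify}
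c_{s,j_r}I_P[v^{-s}]=\lambda_j^{-z}\,\Gamma(z+\mu_j-N_0+1)\,a_{s,j_r}
H^{(r+1)}\!\left(z;\stack{M_0,\ldots,M_r}{\sigma_0,\ldots,\sigma_r}\right).
\end{equation}

\subsection{The remainder}
For $P\in\mathcal W_{\ell+1}$, define positive numbers with sum $1$ by
\begin{equation}\label{pdef}
p_0=1-\beta_0,\qquad p_q=\beta_{q-1}-\beta_q\quad(1\le q\le\ell),\qquad p_{\ell+1}=\beta_\ell .
\end{equation}
In view of \eqref{Tbound}, we can bound $I_P[T_P]$ by using \eqref{product} with $s=0$ and $s=N_*$. In both cases $m_q=p_qx+\bigO(1)$ and $\sum_qm_q=x+\Re\mu_{j_{\ell+1}}-s$. Now choose
\[
\delta=x^{-1/2}.
\]
Then $(\cos\delta_q)^{-m_q}=\exp\bigO(x\delta^2)=\bigO(1)$. Stirling's formula gives $\Gamma(m_q)=\bigO\big(x^{m_q-1/2}(p_q/\e)^{p_qx}\big)$, and therefore
\[
\prod_{q=0}^{\ell+1}\Gamma(m_q)=\bigO(1)\,x^{-(\ell+1)/2}\,\Gamma(x+\Re\mu_{j_{\ell+1}})\prod_{q=0}^{\ell+1}p_q^{\,p_qx}.
\]
The remaining factors in \eqref{product} are $|\lambda_j^{-z}|$, the power $\delta^{\,b(P)-\ell-1}=x^{(\ell+1-b(P))/2}$, and
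\[
|\lambda_j|^x\prod_{q=0}^{\ell+1}|\sigma_q|^{-m_q}=\bigO(1)\prod_{q=0}^{\ell+1}\Big|\frac{\lambda_j}{\sigma_q}\Big|^{p_qx}.
\]
Multiplying these together, and recalling \eqref{tree} and \eqref{identify}, we have proved the main theorem.

\begin{theorem}\label{main}
Let $\ell\ge0$, let $\eta$ be admissible with $\eta^-\le\arg\lambda_j\le\eta^+$, and choose truncation indices as in \eqref{trunc}. With the parameters \eqref{Mdef}, the solution \eqref{wdef} has the expansion
\begin{align*}
w_j(z,\eta)={}&\lambda_j^{-z}\sum_{s=0}^{N_0-1}a_{s,j}\Gamma(z+\mu_j-s)\\
&+\lambda_j^{-z}\,\Gamma(z+\mu_j-N_0+1)\sum_{r=1}^\ell\sum_{P\in\mathcal W_r}K_P\sum_{s=0}^{N_r-1}a_{s,j_r}
H^{(r+1)}\!\left(z;\stack{M_0,\ldots,M_r}{\sigma_0,\ldots,\sigma_r}\right)+R_j^{(\ell)} .
\end{align*}
As $x=\Re z\to+\infty$, uniformly in $\Im z$, and with $p_q$ given by \eqref{pdef},
\begin{equation}\label{mainbound}
R_j^{(\ell)}=\lambda_j^{-z}\sum_{P\in\mathcal W_{\ell+1}}K_P\,
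\Gamma\Big(x+\Re\mu_{j_{\ell+1}}-\frac{b(P)}2\Big)
\prod_{q=0}^{\ell+1}\Big(\frac{|\lambda_j|}{|\sigma_q|}\,p_q\Big)^{p_qx}\,\bigO(1).
\end{equation}
\end{theorem}

\begin{remark}
The estimate in \cite[Theorem 3.1]{Nemes} has $+(\ell+1)/2$ in place of $-b(P)/2$, so it follows from $b(P)\ge0$. If $\sigma_q/\sigma_{q-1}>0$ for some $q\ge2$, then $\lambda_{j_{q-2}},\lambda_{j_{q-1}},\lambda_{j_q}$ are distinct and collinear. When no three roots are collinear we therefore have $b(P)\ge\ell$, which gives the shift $-\ell/2$ stated in \cite{Nemes} for that case.
\end{remark}

\subsection{Optimal truncation and uniqueness}
If $\mathcal W_{\ell+1}$ is empty, then $R_j^{(\ell)}=0$. Otherwise, write $|P|=|\sigma_1|+\cdots+|\sigma_r|$ for $P\in\mathcal W_r$, and put
\[
\alpha_j^{(\ell)}=\min_{P\in\mathcal W_{\ell+1}}|P|,\qquad D=|\lambda_j|+\alpha_j^{(\ell)},\qquad
d=\min_{k\ne m}|\lambda_{k,m}|,\qquad\widetilde\mu=\max_k\Re\mu_k .
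\]
Shortening each series according to the distance already travelled is an idea from \cite{OD98}. We use it in a form that keeps every $\beta_P$ positive.

\begin{theorem}\label{optimal}
In Theorem \ref{main}, take
\begin{equation}\label{betaopt}
\beta_P=\frac1D\max\big\{\alpha_j^{(\ell)}-|P|,\ (\ell+1-r)d\big\},\qquad P\in\mathcal W_r .
\end{equation}
Then, as $x\to+\infty$,
\begin{equation}\label{optbound}
R_j^{(\ell)}=\lambda_j^{-z}\,\Gamma(x+\widetilde\mu)\bigg(\frac{|\lambda_j|}{|\lambda_j|+\alpha_j^{(\ell)}}\bigg)^{x}\bigO(1).
\end{equation}
If no three roots are collinear, $\widetilde\mu$ may be replaced by $\widetilde\mu-\ell/2$. If $D>\max_k|\lambda_k|$, which holds for all large $\ell$, then any solution of \eqref{diffeq} with this expansion and remainder estimate equals $w_j(z,\eta)$ in a right half-plane.
\end{theorem}

\begin{proof}
Since $\alpha_j^{(\ell)}\ge(\ell+1)d$, the maximum in \eqref{betaopt} equals $\alpha_j^{(\ell)}$ for $r=0$. It equals $0$ for $r=\ell+1$. When the $q$th edge is appended, its two entries fall by $|\sigma_q|$ and $d$, so the maximum falls by an amount in $[d,|\sigma_q|]$. Hence $0<p_q\le|\sigma_q|/D$ for $0\le q\le\ell+1$, and each product in \eqref{mainbound} is at most $(|\lambda_j|/D)^x$. This proves both estimates.

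Let $h$ be the difference of two solutions with the same expansion. Fix $z_0$ to the right of all zeros of $f_0$, and put $h_m=h(z_0+m)/m!$. By \eqref{optbound}, $h_m=\bigO(m^cD^{-m})$ for some $c$. Equation \eqref{diffeq} becomes $\sum_k(f_{0,k}+o(1))h_{m+k}=0$. Thus $\mathbf h_m=(h_m,\ldots,h_{m+n-1})$ satisfies $\mathbf h_m=B_m\mathbf h_{m+1}$, where $B_m$ tends to a matrix with eigenvalues $\lambda_1,\ldots,\lambda_n$. Choose $\rho$ with $\max_k|\lambda_k|<\rho<D$, and use the maximum norm in an eigenbasis of that matrix. Then $\|B_m\|\le\rho$ for large $m$, so $\|\mathbf h_0\|=\bigO(\rho^m\|\mathbf h_m\|)\to0$. Hence $h(z_0)=0$.
\end{proof}

\begin{remark}
In \cite[Theorem 3.2]{Nemes} the choice is $\beta_r=(\alpha_j^{(\ell)}-\alpha_j^{(r-1)})/D$ for all paths with $r$ edges, where $\alpha_j^{(-1)}=0$. The proof above covers this choice whenever it satisfies $p_q\le|\sigma_q|/D$ on every path, for instance when $n=2$. In general the conclusion is false for this choice, as we show next.
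\end{remark}

\section{An example}\label{sec4}

Let
\[
(\lambda_1,\ldots,\lambda_5)=(\im,\ \im+3,\ \im-4,\ \im-5,\ 1-9\im),\qquad g(t)=\prod_{k=1}^5\Big(1-\frac t{\lambda_k}\Big).
\]
The operator $\partial^4(g\partial+\frac12g')$ is a combination of the $t^p\partial^m$ with $p\le m\le5$, and its leading coefficient is $g$. It is therefore the operator \eqref{Ldef} of an equation \eqref{diffeq} of order five. It annihilates $g^{-1/2}$. Hence every $\mu_k$ is $\frac12$, every $y_k$ is a multiple of $g^{-1/2}$, and no connection coefficient vanishes. Subtracting two consecutive cases of \eqref{exact} and using \eqref{watson}, we find
\begin{equation}\label{late}
c_{N,k}=\Gamma(N)\sum_{l\ne k}K_{l,k}\lambda_{l,k}^{-N}\big(c_{0,l}+\bigO(1/N)\big),\qquad N\to\infty .
\end{equation}

Take $j=1$, $\eta=\arg\lambda_1=\frac\pi2$ and $\ell=1$. Then $\alpha_1^{(0)}=3$, $\alpha_1^{(1)}=5$ and $D=6$, so the rule of \cite{Nemes} gives $\beta_0=\frac56$ and $\beta_1=\frac13$. Let $z=6m$ with $m$ a large integer. Write $R(N,N')$ for the remainder when $N_{(1)}=N$, $N_{(1,3)}=N'$ and all other $N_{(1,k)}$ equal $2m$. Raising $N$ by one multiplies $\Omega_{(1,k)}$ by $v_1/v_0$, so the Cauchy kernels cancel in the difference of the two expansions:
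\begin{equation}\label{difference}
R(5m,N')-R(5m+1,N')=\frac{\Gamma(m+\frac12)}{\lambda_1^{m+1/2}}
\bigg(c_{5m,1}-\sum_{k=2}^5K_{k,1}\sum_{s<N_{(1,k)}}c_{s,k}\frac{\Gamma(5m-s)}{\lambda_{k,1}^{5m-s}}\bigg).
\end{equation}
Call $\limsup_{m\to\infty}|X_m|^{1/m}(\e/m)^6$ the \emph{rate} of a sequence $X_m$. The bound \eqref{optbound} has rate $1$, whatever constant is added to the argument of its gamma function. The bound \eqref{mainbound} has rate $\max_P108\,|\sigma_1|^{-3}|\sigma_2|^{-2}=\frac{27}{16}$.

\subsection{The truncation indices}
The values of \eqref{difference} for $N'=2m$ and $N'=2m+1$ differ by a quantity of modulus
\[
\Gamma(m+\tfrac12)\,|K_{3,1}c_{2m,3}|\,\Gamma(3m)\,4^{-3m}.
\]
By \eqref{late}, $|c_{2m,3}|/\Gamma(2m)$ has a non-zero limit, so this quantity has rate $\frac{27}{16}>1$. At least one of the four remainders involved therefore violates the estimate of \cite[Theorem 3.2]{Nemes}, although all four truncations follow the rule given there.

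\subsection{The connection coefficients}
In the plane cut in the direction $\eta$, the cut from $\lambda_5$ crosses the segment $[\lambda_1,\lambda_2]$. Continuation within that plane passes below $\lambda_5$ and replaces $K_{2,1}$ by $-K_{2,1}$. Suppose the expansion is formed with this constant and with any constants for $k\ge3$. Then \eqref{difference} holds with the same replacements.

By \eqref{late}, $c_{s,2}=\bigO(s!\,3^{-s})$, so the sum over $s$ for $k=2$ is asymptotic to its first term. Together with $c_{5m,1}$ it gives $(2+o(1))K_{2,1}c_{0,2}\Gamma(5m)3^{-5m}$, and so contributes the rate $(\frac53)^5$ to \eqref{difference}. For $k\ge3$ the terms are $\bigO(s!\,\Gamma(5m-s)4^{s-5m})$. This majorant is logarithmically convex in $s$, so these terms contribute a rate of at most $\max\{(\frac54)^5,\frac{27}{16}\}$. Thus \eqref{difference} has rate $(\frac53)^5>\frac{27}{16}$, and the remainder estimate fails by an exponentially large factor.

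\section{Discussion}\label{sec5}

Apart from the representation \eqref{mellin}, the proof of Theorem \ref{main} uses two facts about the Laplace transforms: the bound \eqref{watson} and the jump relation \eqref{jump}. The dependence of $C_N$ on $N$ plays no part, since the final estimate invokes \eqref{watson} only for $N=N_*$. All dependence on the large truncation indices is carried by explicit powers of the integration variables. The directions of the edges matter only through \eqref{kernel}, where each vertex without a bend costs a factor $\sqrt x$.

The hypothesis of polynomial coefficients is used in Proposition \ref{borel}. For more general coefficients the Borel transforms can also be singular at the origin \cite{OD04}. This would add a term to \eqref{jump}, and we do not address its re-expansion.

\end{document}
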